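\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{On the Diophantine equation $x^2+b^m=c^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diophantine equations, Terai's conjecture, large sieve}
\subjclass[2020]{Primary 11D61; Secondary 11N35}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}
\maketitle

\section{Introduction}
The generalized Ramanujan--Nagell equation
$$
x^2+D^m=k^n,
$$
in which $D,k>1$ are given coprime integers and $x,m,n$ are unknown positive integers, has a long history, see for instance \cite{Be}, \cite{BuS} and the survey \cite{LS}. For prime $k$ the number of its solutions is well understood, largely through the primitive divisor theorem of Bilu, Hanrot and Voutier \cite{BHV}. Much less is known for composite $k.$ In 1993 Terai \cite{Te} conjectured that if $a^2+b^2=c^2$ is a primitive Pythagorean triple with $a$ even, then $(x,m,n)=(a,2,2)$ is the only solution of $x^2+b^m=c^n.$ He proved this for certain primes $b,c$ with $b^2+1=2c,$ and Chen and Le \cite{CL} proved it for all such primes with $b\not\equiv 1\pmod{16}.$ Yuan and Wang \cite{YW}, improving on work of Le \cite{Le}, settled the case where $b\equiv\pm3\pmod 8$ and $c$ is prime. For $c\equiv 5\pmod 8$ the conjecture was proved by Cao and Dong \cite{CD} when $b$ or $c$ is a prime power, and Keskin and \c{S}iar \cite{KS} treated values of $b$ which are products of two primes. Further cases are listed in \cite[Section 2.3]{LS}. All the families for which we know the conjecture to have been verified have density zero among the primitive triples.

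Here we prove Terai's conjecture for almost all triples, with a power saving. There are asymptotically $X/(2\pi)$ primitive triples with $c\leq X,$ and Theorem \ref{main} says that the conjecture fails for at most $O(X^{7/8+\varepsilon})$ of them. No assumption is made on the prime factors or the residue classes of $b$ and $c.$ We do not prove that the exceptional set is empty, or even finite, so the full conjecture remains open. Theorem \ref{odd} covers the solutions in which $m$ or $n$ is odd. Its proof uses no bound for the exponents. Instead we apply the large sieve with primes $p$ for which $p-1$ divides one small number $L,$ so that only the classes of $m$ and $n$ modulo $L$ matter. Moduli of this kind were studied by Erd\H{o}s, Pomerance and Schmutz \cite{EPS}, and Bert\'ok and Hajdu \cite{BH} applied them to purely exponential equations. The main new ingredient is Lemma \ref{local}, an estimate modulo $p$ which is uniform in $m$ and $n.$ Theorem \ref{even} covers the solutions with both exponents even, by factorization in $\mathbb{Z}[i].$ Theorem \ref{prime} concerns the case where $c$ is a prime power.

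\section{A density result}
The primitive Pythagorean triples with even $a$ are given, each exactly once, by
\begin{equation}\label{uv}
a=2uv,\qquad b=u^2-v^2,\qquad c=u^2+v^2,
\end{equation}
where $u>v>0$ are coprime integers of opposite parity. By a theorem of D.~N.~Lehmer \cite{Leh}, the number of those with $c\leq X$ is asymptotic to $X/(2\pi).$ Our equation is
\begin{equation}\label{1}
x^2+b^m=c^n
\end{equation}
in positive integers $x,m,n.$ We call $(x,m,n)=(a,2,2)$ the \emph{trivial} solution, and we call the triple \emph{exceptional} if \eqref{1} has any other solution. Throughout, $\varepsilon$ is an arbitrary positive number.

\begin{thm}\label{main}
The number of exceptional triples with $c\leq X$ is $O_\varepsilon(X^{7/8+\varepsilon}).$ In particular, Terai's conjecture holds for a set of primitive Pythagorean triples of density one.
\end{thm}

\begin{rem}
Sparse infinite families of unexpected solutions do occur if $b$ is taken to be the even leg. Then there is always a solution with $m=n=1$ besides the one with $m=n=2.$ A third one comes from the classical identity
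$$
(8t^3+3t)^2+(3t^2+1)=(4t^2+1)^3
$$
(see \cite[(1.12)]{LS}). Indeed, $(4t^2+1)^2-(3t^2+1)^2=t^2(7t^2+2)$ is a square for infinitely many $t.$ The first cases, all with $(m,n)=(1,3),$ are as follows.
\begin{center}
\small\begin{tabular}{|c|c|c|c|c|}
\hline
$t$ & $a$ & $b$ & $c$ & $x$\\
\hline
1 & 3 & 4 & 5 & 11\\
17 & 765 & 868 & 1157 & 39355\\
271 & 194307 & 220324 & 293765 & 159220901\\
\hline
\end{tabular}
\end{center}
\end{rem}

We begin with the solutions having an odd exponent. By a \emph{box of side} $N$ we mean a set
$$
\{(u,v)\in\mathbb{Z}^2:\ U<u\leq U+N,\ V<v\leq V+N\},
$$
where $U,V,N$ are integers and $N\geq 1.$ The following bound does not depend on $U$ and $V.$

\begin{thm}\label{odd}
A box of side $N$ contains $O_\varepsilon(N^{7/4+\varepsilon})$ pairs $(u,v)$ such that
$$
(u^2+v^2)^n-(u^2-v^2)^m
$$
is a square for some positive integers $m,n$ which are not both even.
\end{thm}

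The proof rests on four lemmas. The first is the large sieve in two dimensions, see Huxley \cite{Hu} or \cite[Section 12.1]{Se}.

\begin{lem}\label{sieve}
Let $\mathcal{A}$ be a subset of a box of side $N,$ and let $\mathcal{P}$ be a set of primes. Suppose that for each $p\in\mathcal{P}$ the image of $\mathcal{A}$ in $\F_p^2$ misses at least $\omega(p)$ elements, where $0\leq\omega(p)<p^2.$ Then
$$
|\mathcal{A}|\ll \frac{N^2}{H},\qquad H=\sum_d\ \prod_{p\mid d}\frac{\omega(p)}{p^2-\omega(p)},
$$
where $d$ runs over the squarefree integers $d\leq\sqrt N$ composed of primes in $\mathcal{P}.$ The implied constant is absolute.
\end{lem}

We write $\chi$ for the Legendre symbol modulo an odd prime $p.$ The next statement follows by expanding $\prod_j(1+e_j\chi(f_j(t)))$ and applying Weil's bound for character sums \cite[Theorem 11.23]{IK}.

\begin{lem}\label{weil}
Let $1\leq k\leq 7,$ let $f_1,\ldots,f_k\in\F_p[t]$ be polynomials of degree one with distinct zeros, and let $e_1,\ldots,e_k\in\{-1,1\}.$ The number of $t\in\F_p$ with $\chi(f_j(t))=e_j$ for all $j$ is $2^{-k}p+O(\sqrt p),$ with an absolute implied constant.
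\end{lem}

Weil's bound cannot be applied to $c^n-b^m$ itself, because the exponents may be as large as $p.$ We get around this by using the symmetries of the expression.

\begin{lem}\label{local}
There is an absolute constant $p_0$ with the following property. If $p>p_0$ is a prime with $p\equiv 5\pmod 8$ and $m,n$ are positive integers, not both even, then at least $p^2/50$ pairs $(u,v)\in\F_p^2$ satisfy
$$
\chi\bigl((u^2+v^2)^n-(u^2-v^2)^m\bigr)=-1.
$$
\end{lem}

\begin{proof}
In this proof $b$ and $c$ denote elements of $\F_p,$ and all implied constants are absolute. Write $p-1=4w,$ so that $w$ is odd. Let $W$ be the subgroup of $\F_p^*$ of order $w,$ and let $\iota\in\F_p$ satisfy $\iota^2=-1.$ Then $\chi$ is trivial on $W,$ and
$$
\chi(-1)=1,\qquad \chi(2)=\chi(\iota)=-1.
$$
Put
\begin{align*}
\Omega&=\{(b,c)\in\F_p^2:\ \chi(c+b)=\chi(c-b)=-1\},\\
Z&=\{(b,c)\in\Omega:\ \chi(c^n-b^m)=-1\}.
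\end{align*}
For $(b,c)\in\Omega$ the equations $2u^2=c+b$ and $2v^2=c-b$ have four solutions $(u,v),$ and these satisfy $b=u^2-v^2,$ $c=u^2+v^2.$ So it is enough to prove that
\begin{equation}\label{goal}
|Z|\geq \frac{p^2}{192}+O(p^{3/2}).
\end{equation}
Since $\chi(-1)=1,$ interchanging $b$ and $c$ shows that $|Z|$ is symmetric in $m$ and $n.$ We may therefore assume that $m$ is odd. We shall use the sets
$$
T_{\pm}=\{t\in\F_p:\ \chi(1+t)=\chi(1-t)=\pm1\}.
$$
Each of them is stable under $t\mapsto -t$ and has $p/4+O(\sqrt p)$ elements.

\medskip
\emph{Case 1: $\gcd(m,w)>1$ or $w\nmid m-n.$} There are $\lambda,\mu\in W$ with
$$
\lambda^m=\mu^n,\qquad \lambda\neq\mu.
$$
Indeed, if $\gcd(m,w)>1,$ take $\mu=1$ and $\lambda$ of order $\gcd(m,w).$ If $w\nmid m-n,$ take $\lambda=\nu^n$ and $\mu=\nu^m$ with $\nu$ a generator of $W.$ The element $\tau=\lambda/\mu$ has odd order at least $3,$ so $\pm1,\pm\tau,\pm\tau^2$ are distinct.

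Let $R$ be the set of $(b,c)$ with $\chi(b)=-1$ and $\chi(c)=1.$ On $R$ we have $\chi(b^m)=-1$ and $\chi(c^n)=1.$ Hence $c^n\neq b^m$ and
$$
\chi(c^{-n}-b^{-m})=\chi\left(\frac{b^m-c^n}{b^mc^n}\right)=-\chi(c^n-b^m).
$$
As $(b,c)\mapsto(b^{-1},c^{-1})$ permutes $R,$ the set
$$
R^-=\{(b,c)\in R:\ \chi(c^n-b^m)=-1\}
$$
has exactly $|R|/2=(p-1)^2/8$ elements. The map $\sigma(b,c)=(\lambda b,\mu c)$ permutes $R$ and multiplies $c^n-b^m$ by the square $\mu^n,$ so it permutes $R^-.$

For $(b,c)\in R$ put $t=b/c.$ Then $\sigma^j(b,c)\in\Omega$ if and only if $\tau^jt\in T_-.$ We apply Lemma \ref{weil} to the seven polynomials $t$ and $1\pm\tau^jt$ with $j=0,1,2.$ It shows that the number of non-residues $t$ for which none of $t,\tau t,\tau^2t$ lies in $T_-$ is
$$
\frac12\left(\frac34\right)^3p+O(\sqrt p).
$$
Each non-residue $t$ comes from $(p-1)/2$ elements of $R.$ Thus at least
$$
\frac{p^2}{8}-\frac{27p^2}{256}+O(p^{3/2})=\frac{5p^2}{256}+O(p^{3/2})
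$$
elements of $R^-$ are sent into $R^-\cap\Omega\subset Z$ by one of $\sigma^0,\sigma,\sigma^2.$ These maps are injective, so $|Z|\geq 5p^2/768+O(p^{3/2}),$ which implies \eqref{goal}.

\medskip
\emph{Case 2: $\gcd(m,w)=1$ and $w\mid m-n.$} Now $t\mapsto t^m$ is a permutation of $\F_p,$ and $y^m=y^n$ for $y\in W.$ To $t\in T_-\cup T_+$ and $y\in W$ we attach the pair
$$
(b,c)=\begin{cases}
(ty,y) & \mbox{if } t\in T_-,\\
(\iota ty,\iota y) & \mbox{if } t\in T_+.
\end{cases}
$$
These pairs are distinct and lie in $\Omega.$ They satisfy $\chi(c^n-b^m)=g(t),$ where
$$
g(t)=\begin{cases}
\chi(1-t^m) & \mbox{if } t\in T_-,\\
(-1)^n\chi(1-\iota^{m-n}t^m) & \mbox{if } t\in T_+.
\end{cases}
$$
Let $\beta$ be the number of $t\in T_-\cup T_+$ with $g(t)=-1.$ Then $|Z|\geq w\beta,$ and \eqref{goal} will follow from
\begin{equation}\label{beta}
\beta\geq \frac{p}{48}+O(\sqrt p).
\end{equation}

Call $t\in T_-\cup T_+$ \emph{neutral} if $g(t)=g(-t)=1.$ If $g(t)g(-t)=0,$ then $t^{4m}=1$ and so $t^4=1.$ Hence at most $2\beta+4$ elements of $T_-\cup T_+$ are not neutral. Since $m$ is odd, a neutral element $t$ satisfies
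\begin{equation}\label{neutral}
\begin{split}
t^m\in T_+\quad&\mbox{ if } t\in T_-,\\
t^m\in T_-\quad&\mbox{ if } t\in T_+ \mbox{ and } n \mbox{ is odd},\\
t^m\in \iota T_+\quad&\mbox{ if } t\in T_+ \mbox{ and } n \mbox{ is even}.
\end{split}
\end{equation}

Let $n$ be odd. By Lemma \ref{weil}, applied to $1\pm t$ and $1\pm\iota t,$ there are $p/8+O(\sqrt p)$ elements $t\in T_-$ with $\chi(1+t^2)=1.$ For each of them $t^2\in T_+.$ If $t$ is neutral, then the first line of \eqref{neutral} gives $\chi(1-t^{2m})=1.$ If $t^2$ is neutral, then the second line gives $\chi(1-t^{2m})=-1.$ So $t$ and $t^2$ are not both neutral. Squaring is at most two-to-one, and we get
$$
3(2\beta+4)\geq \frac p8+O(\sqrt p).
$$
This is \eqref{beta}.

Let $n$ be even. By \eqref{neutral} the injective map $t\mapsto t^m$ sends every neutral element into $T_+\cup\iota T_+.$ By Lemma \ref{weil}, again applied to $1\pm t$ and $1\pm\iota t,$ this union has $7p/16+O(\sqrt p)$ elements. On the other hand $T_-\cup T_+$ has $p/2+O(\sqrt p)$ elements. Therefore $2\beta+4\geq p/16+O(\sqrt p),$ and \eqref{beta} holds in this case too.
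\end{proof}

The last of the four lemmas supplies the sieving primes. It is a standard application of the Bombieri--Vinogradov theorem \cite[Theorem 17.1]{IK}, which implies that for fixed $\theta<1/2$
\begin{equation}\label{BV}
\sum_{q\leq z^{\theta}}\ \max_{\gcd(h,q)=1}\left|\pi(z;q,h)-\frac{\operatorname{li}z}{\varphi(q)}\right|\ll_\theta\frac{z}{(\log z)^2}.
\end{equation}

\begin{lem}\label{primes}
Let $0<\delta<1/10$ and let $z$ be sufficiently large in terms of $\delta.$ Put $y=z^{1/2+\delta}$ and $L=\lcm(1,2,\ldots,\lfloor y\rfloor)^2.$ Then $L\leq e^{4y},$ and there are at least $z^{1-\delta}$ primes $p$ with
$$
z^{1/3}<p\leq z,\qquad p\equiv5\pmod 8,\qquad p-1\mid L.
$$
\end{lem}

\begin{proof}
The bound for $L$ is Chebyshev's estimate. Put $D=z^{1/2-\delta}$ and let $d$ run over the odd integers in $(D,2D].$ By \eqref{BV},
$$
\sum_d\pi(z;8d,1+4d)=\operatorname{li}z\sum_d\frac{1}{4\varphi(d)}+O_\delta\left(\frac{z}{(\log z)^2}\right)\gg\frac{z}{\log z}.
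$$
A prime $p$ is counted on the left at most once for each divisor of $p-1,$ that is, $O_\delta(z^{\delta/2})$ times. Hence at least $z^{1-\delta}$ different primes are counted. Each of them is congruent to $5$ modulo $8$ and exceeds $D>z^{1/3}.$ Moreover $p-1$ is the product of $d\leq 2D\leq y$ and $(p-1)/d<z/D=y,$ so it divides $L.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Fix $0<\delta<1/10.$ We may suppose that $N$ is large in terms of $\delta.$ Define $y$ and $z$ by
$$
y=z^{1/2+\delta}=\delta\log N.
$$
Let $L$ be as in Lemma \ref{primes}, and let $\mathcal{P}$ be the set of primes described there. Then $L$ is even and $L\leq N^{4\delta}.$

For $1\leq m_0,n_0\leq L,$ not both even, let $\mathcal{A}(m_0,n_0)$ be the set of $(u,v)$ in the box such that
$$
\chi\bigl((u^2+v^2)^{n_0}-(u^2-v^2)^{m_0}\bigr)\neq-1
$$
for every $p\in\mathcal{P}.$ If two positive exponents $j,j_0$ are congruent modulo $L,$ then $h^j\equiv h^{j_0}\pmod p$ for all integers $h$ and all $p\in\mathcal{P}.$ So every pair counted in the theorem belongs to one of the sets $\mathcal{A}(m_0,n_0),$ and there are at most $L^2\leq N^{8\delta}$ of these sets.

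By Lemma \ref{local} we can apply Lemma \ref{sieve} to $\mathcal{A}(m_0,n_0)$ with $\omega(p)=p^2/50.$ Put
$$
k=\left\lfloor\frac{\log N}{2\log z}\right\rfloor.
$$
Then $\sqrt N/z\leq z^k\leq\sqrt N,$ and $50k\leq y$ because $N$ is large. Every product of $k$ distinct primes from $\mathcal{P}$ occurs as a value of $d$ in the sum $H.$ Since $z\leq(\log N)^2,$ we obtain
$$
H\geq 50^{-k}\binom{|\mathcal{P}|}{k}\geq\left(\frac{|\mathcal{P}|}{50k}\right)^k\geq z^{(1/2-2\delta)k}\geq\frac{N^{1/4-\delta}}{z}\geq N^{1/4-2\delta}.
$$
Thus $|\mathcal{A}(m_0,n_0)|\ll N^{7/4+2\delta}.$ Summing over $m_0$ and $n_0$ gives $O(N^{7/4+10\delta})$ pairs, and $\delta$ can be taken arbitrarily small.
\end{proof}

When both exponents are even the sieve cannot be used in this way, since the class $(m,n)\equiv(2,2)\pmod L$ is never excluded. Here we show instead that $c$ must have a special form.

\begin{thm}\label{even}
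The number of triples \eqref{uv} with $c\leq X$ for which \eqref{1} has a nontrivial solution with $m$ and $n$ both even is $O_\varepsilon(X^{1/2+\varepsilon}).$
\end{thm}

We need the following special case of a theorem of Bennett and Skinner \cite[Theorem 1.1]{BS}.

\begin{lem}\label{BS}
If $j\geq4,$ then $r^j+s^j=2h^2$ has no solution in pairwise coprime positive integers $r,s,h$ with $r>s.$
\end{lem}

\begin{lem}\label{split}
Let $(x,2M,2K)$ be a nontrivial solution of \eqref{1}. Then $M\geq2,$ the integer $K$ is odd, $K<2M,$ and there are coprime odd positive integers $r,s$ with
\begin{equation}\label{rs}
r^{2M}+s^{2M}=2c^K.
\end{equation}
\end{lem}

\begin{proof}
The integer $x$ is even and prime to $c.$ So the two factors on the left of $(c^K+x)(c^K-x)=b^{2M}$ are odd and coprime. It follows that $c^K+x=r^{2M}$ and $c^K-x=s^{2M}$ with coprime $r>s\geq1$ and $rs=b.$ Adding these equations gives \eqref{rs}. From
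$$
2c^K=r^{2M}+s^{2M}\leq b^{2M}+1<2c^{2M}
$$
we get $K<2M.$ If $M=1,$ then $K=1$ and the solution is trivial. Hence $M\geq2,$ and $K$ is odd by Lemma \ref{BS}.
\end{proof}

We treat \eqref{rs} as Tengely \cite[Section 2]{T} treats the equation $x^2+q^{2m}=2y^p$: we factor in $\mathbb{Z}[i]$ and use the linear factors of the real and imaginary parts of an odd power. Their valuations are given by the classical law of repetition.

\begin{lem}\label{rep}
Let $A,B$ be coprime non-zero integers, let $K$ be odd and positive, and let $\ell$ be an odd prime. Then
\begin{align*}
\ord_\ell\Re\bigl((A+iB)^K\bigr)&=\ord_\ell A+\ord_\ell K\quad\mbox{ if }\ell\mid A,\\
\ord_\ell\Im\bigl((A+iB)^K\bigr)&=\ord_\ell B+\ord_\ell K\quad\mbox{ if }\ell\mid B.
\end{align*}
\end{lem}

\begin{proof}
The real part is a sum of terms $\pm\binom KjA^jB^{K-j}$ with $j$ odd. Let $\ell\mid A.$ The term with $j=1$ has order $\ord_\ell A+\ord_\ell K.$ For $j\geq3$ we have $\binom Kj=\frac Kj\binom{K-1}{j-1}$ and $\ord_\ell j<j-1,$ so the corresponding term has larger order. This proves the first formula. The second follows from $\Im((A+iB)^K)=\pm\Re((B+iA)^K).$
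\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Take $r,s,M,K$ as in Lemma \ref{split}. The Gaussian integer $(r^M+is^M)/(1+i)$ has coprime real and imaginary parts and odd norm $c^K.$ It is therefore prime to its conjugate. As $K$ is odd, every unit of $\mathbb{Z}[i]$ is a $K$th power, and so
$$
r^M+is^M=(1+i)(e+if)^K,\qquad e^2+f^2=c,
$$
with coprime integers $e,f$ of opposite parity. Put $A=e-f$ and $B=e+f.$ These integers are odd and coprime, and
$$
A^2+B^2=2c,\qquad (A+iB)^K=(2i)^{(K-1)/2}(r^M+is^M).
$$
Thus the real and the imaginary part of $(A+iB)^K$ are $M$th powers up to sign and a power of $2.$

Let $\ell$ be a prime dividing $A.$ By Lemma \ref{rep} the number $\ord_\ell A+\ord_\ell K$ is a positive multiple of $M.$ If $\ord_\ell A=1,$ then
$$
\ell^{M-1}\leq K\leq 2M-1,
$$
which forces $M=2$ and $\ell=3.$ Hence $9|A|$ is squarefull, that is, divisible by the square of each of its prime factors. The same holds for $9|B|.$

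Both numbers are at most $9\sqrt{2X},$ and there are $O(\sqrt Y)$ squarefull integers up to $Y.$ So there are $O(X^{1/4})$ possibilities for each of $A$ and $B,$ and $O(X^{1/2})$ possibilities for $c.$ Finally, each $c\leq X$ has $O_\varepsilon(X^\varepsilon)$ representations as $u^2+v^2.$
\end{proof}

It remains to combine the two estimates.

\begin{proof}[Proof of Theorem \ref{main}]
Take an exceptional triple with $c\leq X$ and a nontrivial solution of \eqref{1}. The pair $(u,v)$ in \eqref{uv} lies in the box $0<u,v\leq\lfloor\sqrt X\rfloor.$ If $m$ or $n$ is odd, Theorem \ref{odd} leaves $O_\varepsilon(X^{7/8+\varepsilon})$ possibilities for this pair. If both are even, Theorem \ref{even} leaves $O_\varepsilon(X^{1/2+\varepsilon})$ possibilities. The statement about density follows from Lehmer's asymptotic formula.
\end{proof}

\section{Prime power $c$}
Most earlier results assume that $c$ is a prime or a prime power, together with a congruence condition. Every prime $c\equiv1\pmod4$ is the hypotenuse of exactly one triple \eqref{uv}, and there are asymptotically $X/(2\log X)$ such primes up to $X.$ Because Theorem \ref{main} saves a power of $X,$ it shows that Terai's conjecture holds for almost all of these primes, and in particular for almost all primes $c\equiv1\pmod8.$

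For prime powers we can also drop the restriction on the size of $c.$ The first assertion below is essentially known. For even $n$ it is due to S.-C.~Yang, see \cite[Section 2.3]{LS}, and compare \cite{CD}. We include the short proof.

\begin{thm}\label{prime}
If $c$ is a prime power, then $m$ is odd in every nontrivial solution of \eqref{1}. Consequently any box of side $N,$ wherever it lies, contains $O_\varepsilon(N^{7/4+\varepsilon})$ pairs $(u,v)$ which give an exceptional triple with $c$ a prime power.
\end{thm}

\begin{proof}
Suppose that $(x,2M,n)$ is a nontrivial solution. The Gaussian integers $x+ib^M$ and $(u+iv)^n$ both have norm $c^n,$ and neither is divisible by a rational prime. As $c$ is a prime power, they agree up to a unit and complex conjugation. Hence $\pm b^M$ is the real or the imaginary part of $(u+iv)^n.$

We have $u+iv\equiv u(1-i)\pmod{u+v}.$ If $n$ is odd, both parts of $(u+iv)^n$ are therefore congruent to $\pm2^{(n-1)/2}u^n$ modulo $u+v,$ and so they are prime to $u+v.$ This is impossible, since $u+v>1$ divides $b.$

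So $n=2K,$ and by Lemma \ref{split} we have $M\geq2,$ with $K$ odd and $K<2M.$ The imaginary part of $(u+iv)^n=(b+ia)^K$ is even, whence
$$
\Re\bigl((b+ia)^K\bigr)=\pm b^M.
$$
Applying Lemma \ref{rep} to the prime factors of $b$ we find that $b^{M-1}$ divides $K.$ As $b\geq3$ and $K<2M,$ this leaves only $b=3,$ $M=2,$ $K=3.$ But then $a=4,$ and $\Re((3+4i)^3)=-117\neq\pm9.$ This proves the first assertion, and the second follows from Theorem \ref{odd}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} M.~A.~Bennett and C.~M.~Skinner, Ternary Diophantine equations via Galois representations and modular forms, \emph{Canad. J. Math.} 56 (2004), 23--54.

\bibitem{BH} Cs.~Bert\'ok and L.~Hajdu, A Hasse-type principle for exponential Diophantine equations and its applications, \emph{Math. Comp.} 85 (2016), 849--860.

\bibitem{Be} F.~Beukers, On the generalized Ramanujan--Nagell equation I, \emph{Acta Arith.} 38 (1981), 389--410.

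\bibitem{BHV} Yu.~Bilu, G.~Hanrot and P.~M.~Voutier, Existence of primitive divisors of Lucas and Lehmer numbers, \emph{J. Reine Angew. Math.} 539 (2001), 75--122.

\bibitem{BuS} Y.~Bugeaud and T.~N.~Shorey, On the number of solutions of the generalized Ramanujan--Nagell equation, \emph{J. Reine Angew. Math.} 539 (2001), 55--74.

\bibitem{CD} Z.~Cao and X.~Dong, On Terai's conjecture, \emph{Proc. Japan Acad. Ser. A} 74 (1998), 127--129.

\bibitem{CL} X.~Chen and M.~Le, A note on Terai's conjecture concerning Pythagorean numbers, \emph{Proc. Japan Acad. Ser. A} 74 (1998), 80--81.

\bibitem{EPS} P.~Erd\H{o}s, C.~Pomerance and E.~Schmutz, Carmichael's lambda function, \emph{Acta Arith.} 58 (1991), 363--385.

\bibitem{Hu} M.~N.~Huxley, The large sieve inequality for algebraic number fields, \emph{Mathematika} 15 (1968), 178--187.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., Providence, 2004.

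\bibitem{KS} R.~Keskin and Z.~\c{S}iar, A note on Terai's conjecture concerning the exponential Diophantine equation $x^2+b^y=c^z,$ arXiv:2105.14814.

\bibitem{Le} M.~Le, A note on the Diophantine equation $x^2+b^y=c^z,$ \emph{Acta Arith.} 71 (1995), 253--257.

\bibitem{LS} M.~Le and G.~Soydan, A brief survey on the generalized Lebesgue--Ramanujan--Nagell equation, \emph{Surv. Math. Appl.} 15 (2020), 473--523.

\bibitem{Leh} D.~N.~Lehmer, Asymptotic evaluation of certain totient sums, \emph{Amer. J. Math.} 22 (1900), 293--335.

\bibitem{Se} J.-P.~Serre, \emph{Lectures on the Mordell--Weil Theorem}, third edition, Vieweg, Braunschweig, 1997.

\bibitem{T} Sz.~Tengely, On the Diophantine equation $x^2+q^{2m}=2y^p,$ \emph{Acta Arith.} 127 (2007), 71--86.

\bibitem{Te} N.~Terai, The Diophantine equation $x^2+q^m=p^n,$ \emph{Acta Arith.} 63 (1993), 351--358.

\bibitem{YW} P.~Yuan and J.~Wang, On the Diophantine equation $x^2+b^y=c^z,$ \emph{Acta Arith.} 84 (1998), 145--147.

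\end{thebibliography}

\end{document}
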